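# Five-dimensional gamma vectors with noninteger degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multivariate gamma distribution extends the law of a squared Gaussian vector to real indexes. Up to dimension four, it exists for every covariance matrix and every index $\beta\ge 1/2$. Royen has asked what happens from dimension five on. We determine all the admissible indexes of a $5\times5$ covariance matrix, unless its inverse becomes entrywise positive after a change of signs. This remaining case is left open. In dimension six, we exhibit covariance matrices arbitrarily close to the identity for which no index in $(1/2,1)$ is admissible.

## 1. Introduction

Let $G$ be a real symmetric positive semidefinite $n\times n$-matrix. A number $\beta>0$ is *admissible* for $G$ if there exists a random vector $(X_i)_{1\le i\le n}$ with nonnegative coordinates such that, for every $t$ in $\mathbb R_+^n$,

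$$
\mathbb E\Big[\exp\Big\{-\sum_{i=1}^n t_iX_i\Big\}\Big]=|I+TG|^{-\beta}. \tag{1.1}
$$

Here $T=\mathrm{Diag}(t_1,\dots,t_n)$ and $|\cdot|$ is the determinant. The law of $X$ is the multivariate gamma distribution of Krishnamoorthy and Parthasarathy [4], with $2\beta$ degrees of freedom. It is also known as the law of a permanental vector with symmetric kernel $G$ and index $\beta$ (see Vere-Jones [10]). We write $\mathcal A(G)$ for the set of admissible indexes.

Sums of independent squared Gaussian vectors show that $\mathcal A(G)$ contains the positive multiples of $1/2$. The diagonal of a Wishart matrix provides every $\beta>(n-1)/2$. For nonsingular $G$, Griffiths [3] and Bapat [1] have shown that $\mathcal A(G)=(0,\infty)$ if and only if:

> **(M)** there is a diagonal matrix $S$ with diagonal entries $\pm1$ (a *signature matrix*) such that the off-diagonal entries of $SG^{-1}S$ are nonpositive.

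For arbitrary $G$, Royen [7] has proved that $\beta$ is admissible as soon as $2\beta>\lfloor (n-1)/2\rfloor$. He leaves the following question open. *For $n\ge5$, can $\beta$ be inadmissible for some $G$ when $\lfloor (n-3)/2\rfloor<2\beta<\lfloor (n-1)/2\rfloor$?*

In dimension at most four, Royen's bound gives every $\beta\ge1/2$.

In dimensions five and six, the question concerns the interval $1/2<\beta<1$. In dimension six there is an obstruction: six quadratic forms can determine a symmetric $3\times3$-matrix, and there is no $3\times 3$ Wishart distribution with such an index. This is the mechanism behind the counterexamples of Brändén [2] and of Scott and Sokal [8]. We use it in Proposition 4.1 to obtain explicit nonsingular examples.

In dimension five, that argument is one quadratic form short. Royen's sufficient conditions [7] reach the interval $(1/2,1)$ for matrices with a special low rank structure, such as the sum of a nonnegative diagonal matrix and a positive semidefinite matrix of rank two. The theorem below requires only one inequality on three entries of $G^{-1}$.

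**Theorem 1.1.** *Let $G$ be a positive definite $5\times5$-matrix and set $A=G^{-1}$. Assume that there exist three distinct indexes $i,j,k$ such that*

$$
A_{ij}A_{jk}A_{ki}\le0. \tag{1.2}
$$

*Then $\mathcal A(G)=(0,\infty)$ if* (M) *holds, and $\mathcal A(G)=[1/2,\infty)$ otherwise.*

If (1.2) fails for every triple, then $SAS$ has only strictly positive entries for the choice $S_{ii}=\operatorname{sign}A_{1i}$. The existence part of the theorem hence also reads:

> *If some $\beta\ge1/2$ is inadmissible for a positive definite $5\times5$-matrix $G$, then $SG^{-1}S$ is entrywise strictly positive for some signature matrix $S$.*

The theorem covers every $G$ whose inverse has a zero entry. The sign patterns without zeros split into $64$ classes under conjugation by signature matrices, and it covers $63$ of them. We have not been able to treat the last class, and we do not consider $n\ge7$. The answer to Royen's question obtained here is therefore partial.

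The tools are collected in Section 2, and Theorem 1.1 is proved in Section 3. Section 4 deals with dimension six and with the remaining sign class.

## 2. Preliminaries

Denote by $\mathcal S_m$ the space of real symmetric $m\times m$-matrices. We write $Y\succ0$ for positive definite and $Y\succeq0$ for positive semidefinite. Two classical facts will be used.

**(I)** *The Wishart integral.* For $M\succ0$ in $\mathcal S_m$ and $\beta>(m-1)/2$,

$$
\int_{Y\succ0}|Y|^{\beta-(m+1)/2}e^{-\operatorname{tr}(MY)}\,dY=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(\beta-j/2)\;|M|^{-\beta}.
$$

In particular, for any $v_1,\dots,v_n$ in $\mathbb R^m$ and such a $\beta$, the function $s\mapsto|I+\sum_i s_iv_iv_i^t|^{-\beta}$ is the Laplace transform of a probability measure on $\mathbb R_+^n$.

**(II)** *Landau's theorem* ([11], Chapter II, Theorem 5b). A finite endpoint of the interval of convergence of the Laplace transform of a positive measure is a singular point of this transform. Applied on each half-line, it gives the following statement.

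> *Let $\mu$ be a positive measure on $\mathbb R$ and $F$ a real analytic function on an open interval $J$. If $\int e^{-sx}\mu(dx)=F(s)$ on a nonempty open subinterval of $J$, then this equality holds on the whole of $J$.*

**Definition 2.1.** A matrix $G$ is *$m$-factorial* if $G=\Lambda+VV^t$, where $\Lambda$ is a diagonal matrix with nonnegative entries and $V$ is a real matrix with $m$ columns.

**Lemma 2.2.**

1. *If $D$ is a nonsingular real diagonal matrix, then $\mathcal A(DGD)=\mathcal A(G)$.*
2. *An index admissible for $G$ is admissible for its principal submatrices.*
3. *If $G_k\to G$ and $\beta$ is admissible for every $G_k$, then it is admissible for $G$.*
4. *If $A\succ0$ and $A'\succ0$ have the same off-diagonal entries, then $\mathcal A(A^{-1})=\mathcal A(A'^{-1})$.*

*Proof.* The first three points follow respectively from rescaling the coordinates, from taking marginals, and from the continuity theorem for Laplace transforms.

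For the last one, let $\beta\in\mathcal A(A^{-1})$. There is a finite positive measure $\mu$ on $\mathbb R_+^n$ with Laplace transform $|A+T|^{-\beta}$. Write $A'=A+\mathrm{Diag}(d)$ and fix $t\in\mathbb R^n_+$. For $s>\max_i|d_i|$,

$$
\int e^{-s\sum_i x_i}\,e^{-\sum_i(t_i+d_i)x_i}\,\mu(dx)=|A'+T+sI|^{-\beta}.
$$

The right-hand side is analytic in $s$ on an open interval containing $[0,\infty)$. By (II), the equality holds at $s=0$. Hence $\beta\in\mathcal A(A'^{-1})$. The roles of $A$ and $A'$ can be exchanged. ∎

Our nonexistence statements all rest on Gindikin's theorem, in the form given by Scott and Sokal ([8], Theorem 1.3(a)).

> *If $0<2\beta<m-1$ and $2\beta$ is not an integer, then $M\mapsto|M|^{-\beta}$ is not completely monotone on any nonempty open convex subcone of the positive definite matrices of $\mathcal S_m$.*

**Proposition 2.3.** *Let $V$ be an $n\times m$-matrix with rows $v_1^t,\dots,v_n^t$. Assume that $V^tV=I$ and that the matrices $v_iv_i^t$ form a basis of $\mathcal S_m$. If $\beta\in\mathcal A(VV^t)$, then $2\beta$ is an integer or $2\beta\ge m-1$.*

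*Proof.* We have $|I+TVV^t|=|\sum_i(1+t_i)v_iv_i^t|$. Hence $x\mapsto|\sum_ix_iv_iv_i^t|^{-\beta}$ is completely monotone on $(1,\infty)^n$. By homogeneity, it is completely monotone on $(0,\infty)^n$. It remains to apply the result just quoted to the open cone generated by the $v_iv_i^t$. ∎

## 3. Proof of Theorem 1.1

**Step 1.** *We show that for any $v_1,\dots,v_5$ in $\mathbb R^3$ and any $\beta\ge1/2$, there exists a random vector $Z$ in $\mathbb R_+^5$ such that*

$$
\mathbb E\Big[\exp\Big\{-\sum_{i=1}^5s_iZ_i\Big\}\Big]=|M_s|^{-\beta},\qquad M_s=I+\sum_{i=1}^5s_iv_iv_i^t,\quad s\in\mathbb R_+^5. \tag{3.1}
$$

For $\beta=1/2$, take $Z_i=(v_i^t\eta)^2/2$ with $\eta$ a standard Gaussian vector. For $\beta>1$, use (I). We are left with $1/2<\beta\le1$.

Since $\mathcal S_3$ has dimension six, there is a nonzero $\Delta$ in $\mathcal S_3$ such that $v_i^t\Delta v_i=0$ for every $i$. Consequently,

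$$
\operatorname{tr}(M_s\Delta)=\operatorname{tr}\Delta\qquad\text{for every }s. \tag{3.2}
$$

If $\Delta$ or $-\Delta$ is positive semidefinite, all the $v_i$ belong to $\ker\Delta$, hence to a common plane. Then $|M_s|$ is a $2\times2$-determinant of the same form, and (3.1) follows from (I) with $m=2$. We assume from now on that $\Delta$ has eigenvalues of both signs.

We slice the cone $\{Y\succ0\}$ along the lines parallel to $\Delta$. Let $\mathcal H$ be a linear hyperplane of $\mathcal S_3$ not containing $\Delta$. Normalize its Lebesgue measure $dy$ so that $dY=dy\,d\sigma$ for $Y=y+\sigma\Delta$. Let $\mathcal O$ be the open convex set of the $y\in\mathcal H$ such that $y+\sigma\Delta\succ0$ for some $\sigma$.

For $y\in\mathcal O$, these values of $\sigma$ form a bounded open interval $(\sigma_0-\ell,\sigma_0+\ell)$. Its endpoints are respectively convex and concave in $y$, hence continuous. Set $Y_0=Y_0(y)=y+\sigma_0\Delta$. Then $Y_0+u\ell\Delta\succ0$ if and only if $|u|<1$.

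It follows that the extreme eigenvalues of $\ell Y_0^{-1/2}\Delta Y_0^{-1/2}$ are $1$ and $-1$. Denote the third one by $-c$, where $c=c(y)\in[-1,1]$. We obtain

$$
|Y_0+u\ell\Delta|=|Y_0|(1-u^2)(1-cu).
$$

Take first $1<\beta<2$. By (I) and (3.2),

$$
\begin{aligned}
&\pi^{3/2}\,\Gamma(\beta)\Gamma(\beta-\tfrac12)\Gamma(\beta-1)\,|M_s|^{-\beta}\\
&\quad=\int_{\mathcal O}\ell\,|Y_0|^{\beta-2}e^{-\operatorname{tr}(M_sY_0)}\int_{-1}^1(1-u^2)^{\beta-2}(1-cu)^{\beta-2}e^{-u\ell\operatorname{tr}\Delta}\,du\,dy.
\end{aligned} \tag{3.3}
$$

We transform the inner integral by means of three identities. First, since $\beta<2$,

$$
(1-cu)^{\beta-2}=\frac1{\Gamma(2-\beta)}\int_0^\infty\tau^{1-\beta}e^{-\tau}e^{c\tau u}\,d\tau .
$$

Second, for every real $z$, expanding the exponential and computing the beta integrals gives

$$
\int_{-1}^1(1-u^2)^{\beta-2}e^{zu}\,du=\sqrt\pi\,\Gamma(\beta-1)\sum_{k\ge0}\frac{(z^2/4)^k}{k!\,\Gamma(\beta-\frac12+k)}.
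$$

We use this with $z=z(y,\tau)=c\tau-\ell\operatorname{tr}\Delta$. Third,

$$
\frac{\Gamma(\beta-\frac12)}{\Gamma(\beta-\frac12+k)}=\int_{(0,1]}w^{\beta}\rho_k(dw),
$$

where $\rho_0$ is the Dirac mass at $1$ and, for $k\ge1$,

$$
\rho_k(dw)=\frac{w^{-3/2}(1-w)^{k-1}}{(k-1)!}\,dw.
$$

All the terms are nonnegative, so Tonelli's theorem allows us to insert these identities in (3.3). The factor $\Gamma(\beta-1)$ cancels, and we get

$$
\pi\,\Gamma(\beta)\,\Gamma(\beta-\tfrac12)^2\,\Gamma(2-\beta)\,|M_s|^{-\beta}=\int e^{-\operatorname{tr}(M_sY_0)}\Big(\frac{w|Y_0|}{\tau}\Big)^{\beta}\,\nu(dy,d\tau,dw), \tag{3.4}
$$

where $\nu$ is the measure on $\mathcal O\times(0,\infty)\times(0,1]$ defined by

$$
\nu(dy,d\tau,dw)=\ell\,|Y_0|^{-2}\,\tau e^{-\tau}\sum_{k\ge0}\frac{(z^2/4)^k}{k!}\,\rho_k(dw)\,d\tau\,dy .
$$

The measure $\nu$ is positive, and it depends neither on $\beta$ nor on $s$.

Fix $s$. As a function of $\beta$, the right-hand side of (3.4) is the Laplace transform of a positive measure on $\mathbb R$, namely the image of $e^{-\operatorname{tr}(M_sY_0)}\nu$ under $-\log(w|Y_0|/\tau)$. The left-hand side is analytic on $(1/2,2)$. Thanks to (II), the equality (3.4) holds for every $\beta$ in $(1/2,2)$.

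Now fix $\beta$ in $(1/2,1]$. By (3.4) with $s=0$, the measure $e^{-\operatorname{tr}Y_0}(w|Y_0|/\tau)^\beta\,\nu$ has a finite nonzero mass. Normalize it to a probability measure and set $Z_i=v_i^tY_0v_i\ge0$. Since

$$
\operatorname{tr}(M_sY_0)=\operatorname{tr}Y_0+\sum_is_iZ_i,
$$

the equality (3.4) becomes (3.1).

**Step 2.** *We show that every $\beta\ge1/2$ is admissible for every $3$-factorial $5\times5$-matrix.*

We use the mixture of noncentral gamma laws employed by Royen ([7], formula (1.4)), with the vector $Z$ in place of a Wishart matrix.

Let $G=\Lambda+VV^t$, with $\Lambda=\mathrm{Diag}(\lambda_1,\dots,\lambda_5)$, and denote the rows of $V$ by $v_i^t$. Then

$$
|I+TG|=\prod_{i=1}^5(1+\lambda_it_i)\cdot\Big|I+\sum_{i=1}^5\frac{t_i}{1+\lambda_it_i}\,v_iv_i^t\Big|. \tag{3.5}
$$

Let $Z$ satisfy (3.1). Conditionally on $Z$, define independent variables $X_1,\dots,X_5$ as follows.

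- If $\lambda_i=0$, set $X_i=Z_i$.
- If $\lambda_i>0$, draw a Poisson variable $N_i$ with mean $Z_i/\lambda_i$, and let $X_i/\lambda_i$ be a standard gamma variable with shape $\beta+N_i$.

In both cases,

$$
\mathbb E[e^{-t_iX_i}\mid Z]=(1+\lambda_it_i)^{-\beta}\exp\Big\{-\frac{t_iZ_i}{1+\lambda_it_i}\Big\}.
$$

In view of (3.1) and (3.5), the vector $X$ satisfies (1.1).

**Step 3.** *We show that (1.2) implies $[1/2,\infty)\subset\mathcal A(G)$.*

If the product in (1.2) is zero, an arbitrarily small symmetric perturbation of $A$ makes it negative. By Lemma 2.2(3), we may therefore assume that it is negative. After a permutation and a conjugation by a signature matrix, we may further assume that $A_{12}$, $A_{23}$ and $A_{13}$ are all negative.

By Step 2, it suffices to prove that $G$ is $3$-factorial. This is a case of the classical rank reduction criterion of factor analysis (Reiersøl [6], Shapiro [9]). We include a proof.

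Choose $r_1,r_2,r_3>0$ such that $A_{ij}r_ir_j=-1$ for $1\le i<j\le3$. Set $r_4=r_5=\varepsilon>0$. Minimize $\sum_ir_i^2d_i$ over the diagonal matrices $D=\mathrm{Diag}(d)$ such that $D-A\succeq0$. This set is closed and nonempty, and on it $d_i\ge A_{ii}$. Hence the minimum is attained at some $D$. By minimality, $D-A$ is singular.

Suppose that $\ker(D-A)$ is spanned by a single vector $x$. The smallest eigenvalue of $D-A$ is then simple. It is therefore a smooth function of $d$ near the minimizer, with gradient proportional to $(x_i^2)_{1\le i\le5}$. By Lagrange's condition, $x$ can be normalized so that $x_i=\epsilon_ir_i$ with $\epsilon_i=\pm1$. Since $\epsilon_1\epsilon_2+\epsilon_2\epsilon_3+\epsilon_1\epsilon_3\ge-1$, we get

$$
\sum_ir_i^2d_i=x^tDx=x^tAx\le\sum_ir_i^2A_{ii}+2+O(\varepsilon), \tag{3.6}
$$

where the error term is uniform in the signs.

On the other hand, let $R$ be the symmetric matrix with $R_{ii}=r_i^2$ for every $i$, with $R_{ij}=-r_ir_j/2$ for distinct $i,j\le3$, and with all other entries zero. It is positive semidefinite. Hence

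$$
0\le\operatorname{tr}\big((D-A)R\big)=\sum_ir_i^2d_i-\sum_ir_i^2A_{ii}-3.
$$

For $\varepsilon$ small enough, this contradicts (3.6).

For such an $\varepsilon$, the matrix $D-A$ has rank at most $3$. From $D\succeq A\succ0$ we obtain $G-D^{-1}\succeq0$. Moreover $G-D^{-1}=G(D-A)D^{-1}$ has rank at most $3$. Thus $G$ is $3$-factorial.

**Step 4.** *We determine the admissible indexes below $1/2$.*

If (M) holds, they are all admissible, by the criterion of Griffiths and Bapat. Assume that (M) fails and let $\beta\in\mathcal A(G)$. We show that $\beta\ge1/2$. This step is valid in any dimension.

There exist $k\ge3$ distinct indexes $i_1,\dots,i_k$ such that

$$
(-A_{i_1i_2})(-A_{i_2i_3})\cdots(-A_{i_ki_1})<0. \tag{3.7}
$$

Otherwise, propagating signs along a spanning forest of the graph of $A$ would produce the matrix $S$ required by (M).

Choose $k$ minimal and set $K=\{i_1,\dots,i_k\}$. This cycle has no chord in the graph of $A$: a chord would split it into two shorter cycles, one of which satisfies (3.7).

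Add $\lambda$ to the diagonal entries of $A$ outside $K$ and let $\lambda\to\infty$. The inverse converges to $(A_{K\times K})^{-1}$ bordered by zeros. By points 4, 3 and 2 of Lemma 2.2, $\beta$ is admissible for $(A_{K\times K})^{-1}$.

If $k\ge4$, delete the index $i_k$ from this covariance matrix. Its inverse is replaced by a Schur complement of $A_{K\times K}$. The only off-diagonal change is in position $(i_{k-1},i_1)$ and its transpose, where $0$ becomes

$$
-A_{i_{k-1}i_k}A_{i_ki_1}/A_{i_ki_k}.
$$

We again have a chordless cycle satisfying (3.7), now of length $k-1$.

By iteration, $\beta$ is admissible for the inverse of a positive definite $3\times3$-matrix $B$ with $B_{12}B_{23}B_{13}>0$. By Lemma 2.2(1), we may assume that these three entries equal $1$.

Let $E$ be the $3\times3$-matrix with all entries equal to $1$. By points 4 and 1 of Lemma 2.2, $\beta$ is admissible for

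$$
\varepsilon(E+\varepsilon I)^{-1}=I-\frac{E}{3+\varepsilon}\qquad\text{for every }\varepsilon>0.
$$

It is hence admissible for the limit $I-E/3$. This projection equals $VV^t$, where $V^tV=I$ and the rows of $V$ are three pairwise nonproportional vectors of $\mathbb R^2$. Proposition 2.3 with $m=2$ gives $\beta\ge1/2$. Theorem 1.1 is proved. ∎

## 4. Remarks and examples

We first show that Theorem 1.1 does not extend to dimension six. Consider the conference matrix

$$
C=\begin{pmatrix}
0&1&1&1&1&1\\
1&0&1&-1&-1&1\\
1&1&0&1&-1&-1\\
1&-1&1&0&1&-1\\
1&-1&-1&1&0&1\\
1&1&-1&-1&1&0
\end{pmatrix},\qquad C^2=5I.
$$

**Proposition 4.1.** *For every $0<\rho<1/\sqrt5$, the positive definite matrix $G_\rho=I+\rho C$ satisfies (1.2), and*

$$
\mathcal A(G_\rho)=\{1/2\}\cup[1,\infty).
$$

*Proof.* We have

$$
G_\rho^{-1}=\frac{\rho}{1-5\rho^2}\,(\rho^{-1}I-C).
$$

This gives (1.2) for the indexes $1,2,3$. By points 1 and 4 of Lemma 2.2, it also shows that $\mathcal A(G_\rho)$ does not depend on $\rho$. Letting $\rho$ increase to $1/\sqrt5$, we obtain

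$$
\mathcal A(G_\rho)\subset\mathcal A(P),\qquad P=\tfrac12\big(I+C/\sqrt5\big).
$$

The matrix $P$ is an orthogonal projection of rank $3$. Write $P=VV^t$ with $V^tV=I$. The Gram matrix of the six matrices $v_iv_i^t$ is $(P_{ij}^2)$. Its diagonal entries are $1/4$ and its other entries are $1/20$, so it is nonsingular. Proposition 2.3 with $m=3$ excludes every $\beta<1$ other than $1/2$.

Conversely, $1/2$ and $1$ are always admissible. Since

$$
G_\rho=(1-\sqrt5\rho)I+2\sqrt5\rho\,P
$$

is $3$-factorial, (I) and the construction of Step 2 give every $\beta>1$. ∎

In particular, the answer to Royen's question is positive for $n=6$, and a single matrix serves for the whole interval $(1/2,1)$.

**Remark 4.2.** Each principal $5\times5$-submatrix of $G_\rho$ is $3$-factorial. Let $1/2<\beta<1$. By Step 2, the function $|I+TG_\rho|^{-\beta}$ becomes the Laplace transform of a probability measure as soon as one of the six variables is set to zero. By Proposition 4.1, it is not itself such a Laplace transform.

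**Remark 4.3.** When $\Delta$ has rank two and trace zero, $c$ and $z$ vanish identically, and only the term $k=0$ remains in (3.4). One then recovers the Wishart integral attached to the path with three vertices (see Letac and Massam [5]). For general $\Delta$, the variable $\tau$ absorbs the third root of the determinant along each slice, and the terms $k\ge1$ preserve positivity.

**Remark 4.4.** The sign class excluded from Theorem 1.1 contains no $3$-factorial matrix, so Step 2 cannot be applied to it.

Indeed, assume that $A=G^{-1}$ has strictly positive entries and that $G=\Lambda+VV^t$ is $3$-factorial. Since $\Lambda\preceq G$ and $G-\Lambda$ has rank at most $3$, the largest eigenvalue of $\Lambda^{1/2}A\Lambda^{1/2}$ is $1$, with multiplicity at least two. But this matrix consists of an entrywise positive block bordered by zeros, which contradicts the Perron–Frobenius theorem.

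For $n=5$, Royen's question is thus reduced to the following one. *Is every $\beta$ in $(1/2,1)$ admissible when $G^{-1}$ has only strictly positive entries?*
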